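# Second-Order Asymptotics for the Scan Statistic, Optimal Tests, and Linear-Time Alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a rectangle with elevated mean in a $d$-dimensional grid of Gaussian observations. Sharpnack and Arias-Castro found the limiting level and power of a shape-adaptive scan, for one family of critical values and for side lengths much larger than $\log n$. We remove the restriction on side lengths, allow general critical values, and compute the next term of the power. We then determine, to the same precision, which regular power curves can be attained by any test: an explicit sum over rectangles must not exceed a constant defined by a 1-stable law. This gives the second-order minimax power when the shape is known, and the exact price of not knowing it. A weighted average of likelihood ratios is optimal, while the scan loses an explicit amount at every shape. Both statistics have versions that run in $O(n^d)$ time and obey the same expansions.

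## 1 Introduction

Searching a large array of noisy measurements for a region of unusual activity is a basic task in imaging, environmental monitoring and disease surveillance. The usual tool is the scan statistic, the largest standardized sum over a family of windows. We work with independent Gaussian noise on the grid $[n]^d$ and with rectangular windows. An anomaly has a shape $h=(h_1,\dots,h_d)$, which lists its side lengths, and a strength $\mu$, which is the mean of its standardized sum. Put
$$v_h=\sqrt{2\textstyle\sum_j\log(n/h_j)}.$$

When $v_h\to\infty$, detection is possible if $\mu-v_h\to\infty$ and impossible if $\mu-v_h\to-\infty$. See Dümbgen and Spokoiny (2001) and Chan and Walther (2013) for $d=1$, and Datta and Sen (2021) for general $d$. Siegmund and Venkatraman (1995) and Kabluchko (2011) proved Gumbel limits for the scan with a constant critical value. Sharpnack and Arias-Castro (2016) treated a particular shape-dependent critical value, assuming that all sides are much larger than $\log n$. They also obtained a limiting power curve of the form $\alpha+(1-\alpha)\Phi(c)$. König, Munk and Werner (2020) extended the power analysis to exponential families, again with a lower bound on the scale. Köhne and Mies (2025) dispense with such a bound for sub-Gaussian noise in one dimension and obtain the optimal rate.

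> *Contribution 1.* We obtain the limiting level of the scan for all side lengths from $1$ to $n$ and for general critical values. We also expand its power one order further.

Walther and Perry (2022) point out that the existing optimality theory cannot separate procedures that behave quite differently in practice. Multiplying the number of windows by a constant moves the critical value by an amount of order $1/v_h$, which that theory does not see.

> *Contribution 2.* We solve the testing problem at the scale $1/v_h$, with matching upper and lower bounds. In particular, not knowing the shape multiplies the effective number of tests by $K_d\log^{2d}n$, with an explicit sharp constant $K_d$.

Chan and Walther (2013) showed that a condensed average likelihood ratio and a penalized scan both reach the threshold $v_h$. For independent channels, which correspond here to one-point rectangles, stable limits for likelihood ratios go back to Dobrushin (1958) and Burnashev and Begmatov (1990). Burnaev and Golubev (2017) compare the maximum a posteriori and Bayes tests in that model through their limit laws and their sets of undetectable signals. Our concern is with overlapping windows of many shapes.

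> *Contribution 3.* We show that a weighted average likelihood ratio is second-order optimal, and we compute the deficiency of the scan.

Scanning a sparse subfamily of windows gives near-linear running time (Arias-Castro, Donoho and Huo, 2005; Walther, 2010). The algorithm of Sharpnack and Arias-Castro is linear when the smallest side is large enough.

> *Contribution 4.* We reach linear time, in the worst case and over all scales, with no loss at the second order.

The proofs use exponential tilting in the manner of Siegmund and Yakir (2000) and Dieker and Yakir (2014). They also borrow the device behind the inequality of Janson (1990), which is to differentiate a Laplace transform and apply Harris's inequality. Section 2 states the results, Section 3 discusses their limits, and Section 4 contains the proofs.

We write $\varphi$, $\Phi$ and $\bar\Phi=1-\Phi$ for the standard normal density, distribution function and tail, and $\gamma$ for Euler's constant. Limits are taken as $n\to\infty$, with $d$ and $\alpha\in(0,1)$ fixed. The positive constants $C$ and $c_0$ may change from line to line.

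## 2 Model, methodology, and theory

We observe $y=x+\xi$ on $[n]^d$, where $\xi$ has independent standard normal entries, and we test $x=0$. Let $\mathcal R(h)$ be the set of lattice rectangles $R=\prod_j(t_j,t_j+h_j]$ of shape $h$ contained in the grid. Put
$$e_R=|R|^{-1/2}\mathbf 1_R,\qquad Z_R=\langle y,e_R\rangle,$$
and let $P_{R,\mu}$ be the law of $y$ when $x=\mu e_R$. The power of a possibly randomized test $T$ is
$$\beta_T(h,\mu)=\inf\{P_x(T=1):\ x\ge\mu e_R\text{ coordinatewise for some }R\in\mathcal R(h)\}.$$
For a test that is nondecreasing in $y$, only the signals $x=\mu e_R$ matter.

We treat two sets of shapes $\mathcal H$ together, and write $\mathcal R=\bigcup_{h\in\mathcal H}\mathcal R(h)$.

* **Oracle setting:** $\mathcal H=\{h^\star\}$ with all $h^\star_j\le n/2$. We set $q=1$.
* **Adaptive setting:** $\mathcal H=[\underline h,\overline h]^d$, for integers with $1\le\underline h\le\overline h/2$ and $\overline h\le n$. We set $q=2$.

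A *boundary* is a function $b:\mathcal H\to(0,\infty)$, which depends on $n$. We write $b_R=b_h$ for $R\in\mathcal R(h)$. The boundary is *regular* if $\min_h b_h\to\infty$ and, with $\Delta(h,h')=\sum_j|\log(h_j/h_j')|$,
$$|b_h^2-b_{h'}^2|\le C\,(1+\Delta(h,h')),\qquad \sup_{\Delta(h,h')\le\delta_n}|b_h^2-b_{h'}^2|\to0\quad\text{for every }\delta_n\to0. \tag{1}$$

Let $D(R,R')$ be the largest displacement of a face between $R$ and $R'$, where displacements along axis $j$ are divided by the side $h_j$ of $R$. Call $R\in\mathcal R$ *interior* if $\mathcal R$ contains every lattice rectangle $R'$ with $D(R,R')\le b_R^{-1/2}$. In the oracle setting, this is required only for $R'$ of shape $h^\star$.

Our constants come from $B(x)=W(x)-|x|/2$, where $W$ is a two-sided standard Brownian motion. For $\theta>0$, let $M_\theta=\max_{k\in\mathbb Z}e^{B(k\theta)}$ and $S_\theta=\sum_{k\in\mathbb Z}e^{B(k\theta)}$, and define
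$$\mathsf p(\theta)=P(M_\theta=1),\qquad \mathsf m(\theta)=E\log M_\theta,\qquad \mathsf s(\theta)=E\log S_\theta .$$
For a rectangle of shape $h$ we always put $\theta_j=2b_h^2/(qh_j)$.

### 2.1 The scan at all scales

Define
$$M=\max_{R\in\mathcal R}b_R(Z_R-b_R),\qquad \Sigma(b)=\sum_{R\in\mathcal R}\bar\Phi(b_R)\prod_j\mathsf p(\theta_j)^q .$$
The test that rejects when $M>0$ is the scan with critical values $b_h$. Let $\lambda_\alpha=-\log(1-\alpha)$.

**Theorem 1.** *If $b$ is regular and $\Sigma(b)\to\lambda\in(0,\infty)$, then $P_0(M\le\tau)\to\exp(-\lambda e^{-\tau})$ for every $\tau\in\mathbb R$.*

**Theorem 2.** *Under the same assumptions, let $\tau_n$ be such that $\alpha_n=P_0(M>\tau_n)\to\alpha$. Uniformly over interior $R$ and $\mu\ge0$,*
$$P_{R,\mu}(M>\tau_n)=\alpha_n+(1-\alpha_n)\,\Phi\Big(\mu-b_R-\frac{\tau_n-q\sum_j\mathsf m(\theta_j)}{b_R}\Big)+o(1/b_R).$$
*For the remaining $R\in\mathcal R$, the formula holds with error $O(1/b_R)$.*

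Since $\mathsf p(\theta)\sim\theta/2$ as $\theta\to0$, the adaptive critical values of Sharpnack and Arias-Castro give $\Sigma(b)\to e^{-\tau}$ when $\underline h\gg\log n$ and $\overline h/\underline h\to\infty$. Their limits are thus recovered. For the full range $\underline h=1$, $\overline h=n$, one may take $b_h^2=v_h^2+g_n$, where $g_n\asymp\log\log n$ solves $\Sigma(b)=\lambda_\alpha$.

### 2.2 The average likelihood ratio

Define
$$a_R=\prod_je^{-q\mathsf s(\theta_j)},\qquad \Sigma^*(b)=\sum_{R\in\mathcal R}a_R\bar\Phi(b_R).$$
For a bounded sequence $c=c_n$, put $u_R=b_R+c$ and $w_R=a_R\varphi(b_R)/\varphi(c)$, and let
$$L=\sum_{R\in\mathcal R}a_Re^{u_R(Z_R-b_R)}=\sum_{R\in\mathcal R}w_R\frac{dP_{R,u_R}}{dP_0},\qquad m_n=\Phi(-c)\sum_{R\in\mathcal R}w_R. \tag{2}$$
The choice $c=0$ suffices for testing. Other values serve in the lower bound.

Let $\zeta$ be the sum of the points of a Poisson process on $(0,\infty)$ with intensity $x^{-2}dx$, compensated on $(0,1]$. This is a totally skewed 1-stable variable, with
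$$Ee^{-s\zeta}=\exp\{s\log s+(\gamma-1)s\},\qquad s>0 .$$
Let $\zeta_\alpha$ be its $(1-\alpha)$-quantile, and define
$$\lambda^*_\alpha=\exp\big(-E[\zeta\mid\zeta\le\zeta_\alpha]\big).$$
Lemma 2 shows that $\lambda^*_\alpha>\lambda_\alpha$.

**Theorem 3.** *Let $b$ be regular with $\Sigma^*(b)\to\sigma\in(0,\infty)$, and put $\kappa=\log(\sigma/\lambda^*_\alpha)$.*

*(a) Under the null, $L-m_n$ converges in law to $\sigma(\zeta+\log\sigma)$.*

*(b) If $\alpha_n=P_0(L>\tau_n)\to\alpha$, then uniformly over interior $R$ and $\mu\ge0$,*
$$P_{R,\mu}(L>\tau_n)=\alpha_n+(1-\alpha_n)\,\Phi(\mu-b_R-\kappa/b_R)+o(1/b_R).$$

### 2.3 Optimal power

Call a boundary *attainable* if there are tests $T$ of level $\alpha$ such that, uniformly over $h\in\mathcal H$ and $\mu\ge0$,
$$\beta_T(h,\mu)\ge\alpha+(1-\alpha)\Phi(\mu-b_h)-o(1/b_h).$$
Our main result characterizes attainability by a condition that resembles Kraft's inequality.

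**Theorem 4.** *Let $b$ be regular with $\Sigma^*(b)\to\sigma\in(0,\infty)$. Then $b$ is attainable if and only if $\sigma\le\lambda^*_\alpha$. More precisely, with $\kappa=\log(\sigma/\lambda^*_\alpha)$, the following hold.*

*(a) There are tests $T$ of size $\alpha$ such that, uniformly over $h\in\mathcal H$ and $\mu\ge0$,*
$$\beta_T(h,\mu)=\alpha+(1-\alpha)\Phi(\mu-b_h-\kappa/b_h)+o(1/b_h).$$

*(b) For any tests $T$ of level $\alpha$ and any bounded sequence $c$, there are shapes $h\in\mathcal H$ with*
$$\beta_T(h,b_h+c)\le\alpha+(1-\alpha)\Phi(c-\kappa/b_h)+o(1/b_h).$$

The test in (a) is based on $L$, computed after the grid has been given a thin border of artificial noise.

For a shape with all $h_j\le n/2$, define the *effective number of tests*
$$\nu_h=\prod_j(n-h_j+1)\,e^{-\mathsf s(2v_h^2/h_j)} .$$

**Corollary 1 (known shape).** *Suppose that all $h_j\le n/2$ and $v_h\to\infty$, and let $b^{\rm o}_h=\bar\Phi^{-1}(\lambda^*_\alpha/\nu_h)$. For bounded $c$,*
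$$\sup_{T\text{ of level }\alpha}\beta_T(h,b^{\rm o}_h+c)=\alpha+(1-\alpha)\Phi(c)+o(1/v_h).$$
*If $v_h^2\ll h_j\ll n$ for all $j$, then*
$$b^{\rm o}_h=v_h+\frac{(2d-1)\log v_h-\log\sqrt{2\pi}-d(1+\gamma)-\log\lambda^*_\alpha+o(1)}{v_h}.$$

**Corollary 2 (unknown shape).** *Let $\mathcal H=[1,n/2]^d$ and fix $K>0$. The boundary*
$$b_h=\bar\Phi^{-1}\Big(\frac{\lambda^*_\alpha}{K(\log n)^{2d}\,\nu_h}\Big)$$
*is attainable if and only if*
$$K\ge K_d:=\frac{E(U_1+\dots+U_d)^d}{(2e^{1+\gamma})^d},$$
*where the $U_j$ are independent and uniform on $[0,1]$.*

For example, $K_1=1/(4e^{1+\gamma})$. In terms of signal strength, the price of adaptation is $(2d\log\log n+\log K_d+o(1))/v_h$ whenever $v_h\gg\log\log n$.

To compare the scan with the optimum, put $\mathsf j=\log\mathsf p-\mathsf m+\mathsf s$. By Lemma 1, $\mathsf j\ge0$, $\mathsf j(0+)=\gamma-\frac12$ and $\mathsf j(\infty)=0$.

**Corollary 3 (deficiency of the scan).** *Let $b$ be regular with $\Sigma(b)\to\lambda_\alpha$, and calibrate $M$ to have size $\alpha$. At interior rectangles, its power is $\alpha+(1-\alpha)\Phi(\mu-\tilde b_h)+o(1/b_h)$, where $\tilde b_h=b_h-q\sum_j\mathsf m(\theta_j)/b_h$. The strictly smaller boundary*
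$$b^*_h=\tilde b_h-\frac{\log(\lambda^*_\alpha/\lambda_\alpha)+q\sum_j\mathsf j(\theta_j)}{b_h}$$
*is attainable, and $b_h^*-\epsilon/b_h$ is not attainable for any fixed $\epsilon>0$.*

### 2.4 Computational complexity

We count arithmetic operations, comparisons and exponentials at unit cost. The critical value, and the values of $a$ and $b$ at polylogarithmically many shapes, are computed in advance.

**Theorem 5.** *The statistic $M$, and the statistic $L$ with $c=0$, have approximations that are nondecreasing in $y$, are computed in $O(n^d)$ operations on every input, and satisfy Theorems 1, 2 and 3. In particular, the power in Theorem 4(a) is achieved in linear time by a test of level $\alpha$.*

## 3 Discussion

*The largest rectangles.* Shapes with bounded $v_h$ may belong to $\mathcal H$, but we require $b_h\to\infty$ for them as well. We do not describe the best trade-off when bounded critical values are used at such shapes.

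*Irregular boundaries.* Theorem 4(b) applies to all tests, but the curve with which they are compared must satisfy (1). A boundary that dips at isolated shapes would lead to other local constants.

*Other noise.* The results are for independent Gaussian noise. At small scales the answer should depend on the tails of the noise distribution.

*Finite samples.* The expansions are in powers of $1/b_h$, which decreases slowly, and we make no numerical claims. Theorems 2 and 3 are stated in terms of the actual size $\alpha_n$, so they cover critical values taken from the exact null distribution.

## 4 Proofs

We use the following standard results.

* Dudley's entropy bound and Gaussian concentration (Adler and Taylor, 2007).
* Harris's inequality: two nondecreasing, or two nonincreasing, functions of independent variables have nonnegative covariance.
* Prékopa's theorem: if $\Psi$ is a convex function of a Gaussian vector, then $\tau\mapsto P(\Psi\le\tau)$ is log-concave.
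* Convergence of moment generating functions on an open interval, to that of a probability law, implies convergence in law (Mukherjea, Rao and Suen, 2006).

### 4.1 The limiting constants

**Lemma 1.** *The functions $\mathsf p,\mathsf m,\mathsf s$ are continuous. As $\theta\to\infty$, $\log\mathsf p$, $\mathsf m$ and $\mathsf s$ tend to $0$. As $\theta\to0$,*
$$\mathsf p(\theta)\sim\theta/2,\qquad \mathsf m(\theta)\to3/2,\qquad \mathsf s(\theta)+\log\theta\to1+\gamma+\log2 .$$
*If $k^*$ maximizes $B(k\theta)$, then $E[M_\theta;k^*=k]=\mathsf p(\theta)$ for every $k$. Finally, $\mathsf j\ge0$.*

*Proof.* Spitzer's formula gives $\mathsf p(\theta)=\exp\{-2\sum_{k\ge1}k^{-1}\bar\Phi(\sqrt{k\theta}/2)\}$. This is classically equivalent to $\theta/2$ at zero; see Kabluchko (2011, Section 4).

We have $B(x)\le V_0-|x|/4$ for a variable $V_0$ with an exponential tail, and $\min(1,\theta)S_\theta\ge\exp(\min_{[0,1]}B)$. So dominated convergence applies to $\mathsf m$ and $\mathsf s$. As $\theta\to0$, $\log M_\theta$ tends to the maximum of two independent standard exponentials, which has mean $3/2$. Also $\theta S_\theta\to\int e^{B}$. By Dufresne (1990), this integral has the law of $2/\mathcal E_1+2/\mathcal E_2$, with independent standard exponentials $\mathcal E_i$. Its expected logarithm is
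$$\log2+E\log(\mathcal E_1+\mathcal E_2)-2E\log\mathcal E_1=\log2+(1-\gamma)+2\gamma .$$

Under the measure $e^{B(k\theta)}dP$, the process $B(k\theta+\cdot)-B(k\theta)$ has the law of $B$. Hence
$$E[M_\theta;k^*=k]=P(k^*=0),\qquad E[M_\theta/S_\theta;k^*=k]=E[e^{B(-k\theta)}/S_\theta;k^*=0].$$
Summing the second identity over $k$ gives $E[M_\theta/S_\theta]=\mathsf p(\theta)$. Jensen's inequality then gives $\mathsf j\ge0$. ∎

In particular, $\mathsf p(\theta)\asymp e^{-\mathsf s(\theta)}\asymp\min(1,\theta)$, and $\log\mathsf p$, $\mathsf m$, $\mathsf s$ are uniformly continuous in $\log\theta$.

**Lemma 2.** *For every $x$, $E[\log(x-\zeta);\zeta<x]=E[\zeta;\zeta\le x]$. Moreover, $\lambda^*_\alpha>\lambda_\alpha$.*

*Proof.* Both sides are continuous in $x$, and both have two-sided Laplace transform $-s^{-1}(\gamma+\log s)Ee^{-s\zeta}$ for $s>0$. This proves the identity.

Let $A$ be the event that no Poisson point exceeds $1/\lambda_\alpha$. Then $P(A)=1-\alpha$ and $E[\zeta\mid A]=-\log\lambda_\alpha$. Among events of probability $1-\alpha$, the conditional mean of $\zeta$ is minimized only by $\{\zeta\le\zeta_\alpha\}$, up to null sets. The event $A$ is different, because $\zeta$ is unbounded above on $A$. ∎

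### 4.2 Geometry and counting

From now on $b$ is regular and $\sum_Rp_R\asymp1$, where $p_R=a_R\bar\Phi(b_R)$. This holds under the assumptions of each theorem. All estimates are uniform in $R\in\mathcal R$. When $R$ is fixed we write $b=b_R$ and $u=u_R$, and primes denote the corresponding quantities for $R'$. The arguments are unaffected if the weights $a_R$ in (2) are multiplied by factors that tend to one uniformly.

Realize $\xi$ as the integrals of a continuous white noise over unit cubes. Then $\xi[R]=\langle\xi,e_R\rangle$ makes sense for real rectangles as well. The correlation $\rho=\rho(R,R')=\langle e_R,e_{R'}\rangle$ is a product over the axes, and it satisfies
$$\rho\le e^{-\Delta(h,h')/2},\qquad c_0\min(D,1)\le1-\rho\le CD, \tag{3}$$
where $D=D(R,R')$. Also, $1-\rho$ equals half the sum of the $2d$ relative face displacements, up to $O(D^2)$.

Put $W_{R'}=\xi[R']-\rho(R,R')\xi[R]$. This field is independent of $\xi[R]$. By (3), its squared increments are at most $CD$ in mean. Dudley's bound and concentration therefore give, for $r\le1/4$,
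$$V(r):=r^{-1/2}\sup_{D(R,R')\le r}|W_{R'}|,\qquad P(V(r)>z)\le Ce^{-c_0z^2}. \tag{4}$$

**Lemma 3.** *(i) The total weight $\sum a_{R'}$ of the rectangles $R'\in\mathcal R$ with $D(R,R')\le kb^{-2}$ is at least $c_0$ for $k=1/2$. It is at most $Ck^{2d}$ for $1\le k\le b^{3/2}$.*

*(ii) The sum of $p_R$ over non-interior rectangles tends to zero.*

*(iii) We have $\bar\Phi(b_h)\le Ce^{-v_h^2/2}$ and $b_h^2\le C\log n$.*

*Proof.* (i) Let $k_j=\lfloor h_j/(2b^2)\rfloor$, so that $a_{R'}\asymp\prod_j(k_j+1)^{-q}$ in this neighborhood. The upper bound follows by counting endpoints. For the lower bound we need $c_0(k_j+1)^q$ admissible intervals in axis $j$.

In the oracle setting, translate the interval toward the side that has room. In the adaptive setting, if $h_j\ge\underline h+2k_j$, move both endpoints inward by arbitrary amounts up to $k_j$. Otherwise $h_j\le0.6\,\overline h$, so there is room on one side. Move both endpoints toward that side, the trailing one by at most $k_j/2$ and the leading one by between $k_j/2$ and $k_j$.

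(ii) In the adaptive setting, split $[\underline h,\overline h]$ into blocks whose endpoints have ratio between $2$ and $4$. By (1), $p_R$ varies by a bounded factor over a product of blocks. A block starting at $H$ contains $\asymp nH$ admissible intervals.

An interval can make $R$ non-interior only if $b^{-1/2}h_j\ge1$. In addition, either an endpoint is within $b^{-1/2}h_j$ of the edge of the grid, or its length is within $2b^{-1/2}h_j$ of $\underline h$ or $\overline h$. There are $O(b^{-1/2}nH)$ such intervals. In the oracle setting the corresponding counts are $\asymp n$ and $O(b^{-1/2}n)$.

(iii) Since $a_R\ge c_0|R|^{-q}$, the block containing $h$ has total weight at least $c_0\prod_j(n/h_j)$. This gives the first bound. Since $|\mathcal R|\le n^{2d}$ and $\sum p_R\ge c_0$, we have $\min_hb_h^2\le C\log n$, and (1) gives the second bound. ∎

### 4.3 Separating a rectangle from the rest of the field

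Fix $R\in\mathcal R$. Let $R^+$ be the concentric rectangle with sides $3h_j$, and put $\bar\rho'=\rho(R^+,R')$. Call $R'\in\mathcal R$

* *near* if $D(R,R')\le b^{-1/2}$;
* *far* if $\bar\rho'\le b^{-10}$;
* *intermediate* otherwise.

Let $\Psi$ stand for $M$ or $L$. Write $\Psi^{\rm near}(\mu)$, $\Psi^{\rm int}(\mu)$ and $\Psi^{\rm far}(\mu)$ for the statistic restricted to each group and evaluated at $\xi+\mu e_R$. Put $\bar\mu=b+b^{1/4}$.

**Lemma 4.** *Outside an event of probability $O(b^{-2})$, the following hold simultaneously for all $0\le\mu\le\bar\mu$:*
$$0\le\Psi^{\rm far}(\mu)-\Psi^{\rm far}(0)\le b^{-2},$$
$$M^{\rm int}(\mu),\ M^{\rm near}(0)\le-b/2,\qquad L^{\rm int}(\mu),\ L^{\rm near}(0)\le b^{-2}.$$

*Proof.* By monotonicity it suffices to take $\mu=\bar\mu$. By (1) and (3), $|b'^2-b^2|\le C(1+\log(1/\bar\rho'))$ whenever $\bar\rho'>0$. Hence
$$b'^k\bar\rho'\le Cb^{k-10}\qquad\text{for far }R'\text{ and }k=1,2. \tag{5}$$
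Also $\rho(R,R')\le C\bar\rho'$. So the far part of $M$ changes by at most $Cb^{-8}$. Since $w_{R'}\le Cb'p_{R'}$, the expected change in the far part of $L$ is
$$\sum_{\rm far}w_{R'}\big(e^{u'\bar\mu\rho(R,R')}-1\big)\le Cb\sum_{\rm far}p_{R'}b'^2\bar\rho'\le Cb^{-7}.$$
Markov's inequality gives the first claim.

If $R'$ is not far, then it meets $R^+$, its sides are within a factor $b^C$ of those of $R$, and $|b'-b|\le1$. These rectangles have total weight at most $b^C$, and they are covered by $b^C$ balls of $D$-radius $1/4$. By (4), they all satisfy $\xi[R']\le b^{1/4}$ outside an event of probability $b^Ce^{-c_0\sqrt b}$.

For intermediate $R'$, (3) gives $\bar\mu\rho(R,R')\le b+b^{1/4}-c_0b^{1/2}$. Thus $Z_{R'}-b'\le-1$ for large $b$. The same bound holds for near $R'$ when $\mu=0$. The remaining claims follow. ∎

**Lemma 5.** *Let $g=(g_1,\dots,g_k)$ be a function of finitely many $\xi[R'']$ with $D(R,R'')\le1/4$. Suppose that each $g_i$ is $\Lambda$-Lipschitz for the supremum norm. Let $X=\Psi^{\rm far}(0)$, and let $X^\circ$ be an independent copy. There is a nonnegative, nondecreasing function $J$ of $\xi$, with $EJ\le Cb^{-8}$, such that for bounded smooth $F$ with bounded derivatives on the range of $(X,g)$,*
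$$|EF(X,g)-EF(X^\circ,g)|\le C\Lambda\,E\Big[J\sup_z\sum_i|\partial_x\partial_{z_i}F(X,z)|\Big].$$

*Proof.* Let $\xi_t=t\xi+\sqrt{1-t^2}\,\xi^\circ$, with $\xi^\circ$ an independent copy of $\xi$. Gaussian integration by parts shows that the difference equals
$$\int_0^1\sum_iE\Big[\partial_x\partial_{z_i}F\big(X(\xi_t),g(\xi)\big)\,\big\langle\nabla X(\xi_t),\nabla g_i(\xi)\big\rangle\Big]dt .$$
For $M$, this follows by first smoothing the maximum. The gradient $\nabla g_i$ is a combination of vectors $e_{R''}$ with coefficients of $\ell^1$ norm at most $\Lambda$. Each of these vectors satisfies $\langle e_{R''},e_{R'}\rangle\le C\bar\rho'$. We may therefore take
$$J=\max_{\rm far}b'\bar\rho'\quad\text{for }M,\qquad J=\sum_{\rm far}a_{R'}u'\bar\rho'e^{u'(\xi[R']-b')}\quad\text{for }L.$$
The bound on $EJ$ follows from (5). ∎

### 4.4 The field near a rectangle

Define
$$U(R')=bW_{R'}-b^2(1-\rho(R,R')).$$
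For $\omega\in\mathbb R^{qd}$, let $R(\omega)$ be obtained by moving each face in axis $j$ by $qh_j/(2b^2)$ times a coordinate of $\omega$. In the adaptive setting each face has its own coordinate. In the oracle setting opposite faces share one. Lattice rectangles correspond to $\omega\in\Gamma=\prod_j(\theta_j\mathbb Z)^q$.

By affine invariance, the law of $U(R(\cdot))$ depends only on $b$. The expansion after (3) gives
$$b^2\big(1-\rho(R(\omega),R(\omega'))\big)\to\tfrac12\|\omega-\omega'\|_1 .$$
The increment bound in (3) gives tightness. Therefore
$$U(R(\cdot))\ \Rightarrow\ \mathbf B(\omega)=\sum_{l=1}^{qd}B_l(\omega_l), \tag{6}$$
uniformly on compact sets, where the $B_l$ are independent copies of $B$.

Let $\bar V=\sup_k2^{-k/4}V(2^kb^{-2})$, over integers $k\ge0$ with $2^k\le2b^{3/2}$. By (4), all moments of $\bar V$ are bounded. For near $R'$ we have $b|W_{R'}|\le C\bar V(1+b^2D)^{3/4}$. By (3) and Young's inequality,
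$$U(R')\le C(1+\bar V^4)-c_0b^2D(R,R'). \tag{7}$$
Moreover, $|U(R')|\le C(1+\bar V)$ when $D(R,R')\le2b^{-2}$.

If $Z_R=b+x/b$, then $Z_{R'}=\rho Z_R+W_{R'}$. Condition (1) gives, uniformly over near $R'$ and all real $x$,
$$b'(Z_{R'}-b')=(1+o(1))\,x+(1+o(1))\,U(R')+o(1),\qquad a_{R'}\sim a_R. \tag{8}$$

Let $G(\mu)$ stand for $M^{\rm near}(\mu)$ or $\log L^{\rm near}(\mu)$. Let $H_R$ be its value when $Z_R$ is set equal to $b$ and the field $W$ is kept fixed.

**Lemma 6.** *We have $EH_R^2\le C$. For interior $R$, $EH_R=q\sum_j\mathsf m(\theta_j)+o(1)$ in the case of $M$, and $EH_R=o(1)$ in the case of $L$. For all $R$, $\mu$ and $z$,*
$$P(G(\mu)\le z)=\Phi(b-\mu)+\varphi(b-\mu)\frac{z-EH_R}{b}+O\Big(\frac{1+z^2}{b^{3/2}}\Big). \tag{9}$$

*Proof.* By (7), (8) and Lemma 3(i),
$$-C(1+\bar V)\le H_R\le C(1+\bar V^4).$$
The same estimates show that discarding the rectangles with $b^2D>k$ changes $H_R$ by an amount that tends to zero in probability as $k\to\infty$, uniformly in $R$. This truncation is also uniformly valid for $\mathbf B$, by the bounds in the proof of Lemma 1.

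On a bounded part of $\Gamma$, both $\max U$ and $\log(a_R\sum e^U)$ are 1-Lipschitz functions of $U$ in the supremum norm, whatever the $\theta_j$. For interior $R$, (6) and uniform integrability therefore show that $EH_R$ is within $o(1)$ of
$$E\max_\Gamma\mathbf B=q\sum_j\mathsf m(\theta_j),\qquad\text{or of}\qquad E\log\Big(a_R\sum_\Gamma e^{\mathbf B}\Big)=0,$$
respectively.

Given $W$, the variable $G$ is an increasing function of $Z_R$. Its slope is a convex combination of the numbers $b'\rho$, or $u'\rho$, so it equals $b(1+O(b^{-1/2}))$. Since $Z_R\sim N(\mu,1)$ is independent of $W$,
$$P(G(\mu)\le z)=E\,\Phi\Big(b-\mu+\frac{z-H_R}{b}\big(1+O(b^{-1/2})\big)\Big).$$
Taylor's formula gives (9). ∎

### 4.5 Proofs: main results

#### 4.5.1 Proof of Theorem 1

Let $Y_R=b_R(Z_R-b_R)$, and let $R^*$ be the almost surely unique maximizer. We spread a unit mass around $R^*$ by setting
$$\chi(R^*,R)=\big(1-b_{R^*}^2D(R^*,R)\big)_+,\qquad k_R=\frac{\chi(R^*,R)}{\sum_{R'\in\mathcal R}\chi(R^*,R')} .$$
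Lemma 3(i) gives $k_R\le Ca_R$. Also, $k_R>0$ implies $D(R,R^*)\le2b_R^{-2}$. Since $\sum_Rk_R=1$, for bounded $f$ we have
$$Ef(M)=\sum_R\frac{\varphi(b_R)}{b_R}\int e^{-x-x^2/(2b_R^2)}E[f(M)k_R\mid Y_R=x]\,dx. \tag{10}$$

Given $Y_R=x$, on the event $k_R>0$, (8) yields $M\le x+|x|/2+C(1+V)$, where $V=V(2b_R^{-2})$. If $|f|\le\mathbf 1_{(z,\infty)}$, the term indexed by $R$ in (10) is therefore at most
$$Cp_R\int e^{-x}P\big(C(1+V)>z-x-|x|/2\big)\,dx. \tag{11}$$
By (4), the integrand has an integrable bound independent of $R$ and $n$, and the integral tends to zero as $z\to\infty$. Thus every subsequence has a further subsequence along which the distribution function of $M$ converges to some $F$ with $F(+\infty)=1$. At this stage, mass at $-\infty$ is allowed.

Let $f$ be continuous with compact support. By (11) and Lemma 3(ii), non-interior rectangles contribute $o(1)$ to (10). Consider any sequence of interior rectangles $R$, and pass to a subsequence along which each $\theta_j$ converges in $[0,\infty]$.

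For fixed $x$, the conditional law of the data given $Y_R=x$ is that of $\xi+(b+x/b-\xi[R])e_R$. The coefficient of $e_R$ lies in $[0,\bar\mu]$ with probability tending to one. Lemma 4 lets us discard the intermediate part and replace the far part by $M^{\rm far}(0)$. It also shows that $M^{\rm far}(0)$ has limit law $F$. By Lemma 5 and the tightness in (6), this variable is asymptotically independent of $U$.

Let $\mathbf M$ and $\omega^*$ be the maximum and the maximizer of $\mathbf B$ on $\Gamma$, and put $\chi_0(\omega)=(1-q\|\omega\|_\infty/2)_+$. Each factor of $\Gamma$ converges to $\mathbb R$, to a lattice, or to $\{0\}$. On the limit set, $\mathbf B$ has an almost surely unique maximizer. By (6)–(8) and the continuous mapping theorem for maximizers, for all but countably many $x$,
$$\frac{E[f(M)k_R\mid Y_R=x]}{a_R}=\frac{E[f(x+\mathbf M)F(x+\mathbf M)\chi_0(\omega^*)]}{a_R\sum_{\omega\in\Gamma}\chi_0(\omega)}+o(1).$$
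The denominator on the right is of order one. Multiply by $e^{-x}$ and integrate. Dominated convergence applies by (11), and by the analogous bound for $\mathbf B$. Lemma 1 gives
$$E[e^{\mathbf M}\chi_0(\omega^*)]=\prod_j\mathsf p(\theta_j)^q\sum_{\omega\in\Gamma}\chi_0(\omega).$$
So the term indexed by $R$ in (10) equals
$$\bar\Phi(b_R)\prod_j\mathsf p(\theta_j)^q\int e^{-z}f(z)F(z)\,dz+o(p_R).$$
The error is uniform, because the sequence of rectangles was arbitrary.

Summing over $R$ gives $\int f\,dF=\lambda\int e^{-z}f(z)F(z)\,dz$. Hence $F'(z)=\lambda e^{-z}F(z)$. Together with $F(+\infty)=1$, this forces $F(z)=\exp(-\lambda e^{-z})$. ∎

#### 4.5.2 Proof of Theorem 3(a)

Let $\psi(s)=E_0e^{-sL}$, with $s$ in a bounded subinterval of $(0,\infty)$. By (2),
$$-\psi'(s)=\sum_Rw_R\,Ee^{-sL(\xi+u_Re_R)} .$$
We claim that
$$Ee^{-sL(\xi+ue_R)}=\psi(s)\big[Ee^{-sL^{\rm near}(u)}+O(b^{-2})\big]. \tag{12}$$

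For the lower bound, the increment $I=L(\xi+ue_R)-L(\xi)$ is a nondecreasing function of $\xi$. By Harris's inequality, the left side of (12) is at least $\psi(s)Ee^{-sI}$. By Lemma 4, $I\le L^{\rm near}(u)+2b^{-2}$ outside an event of probability $O(b^{-2})$.

For the upper bound, put $X=L^{\rm far}(0)$. The left side of (12) is at most $E[e^{-sX}e^{-sL^{\rm near}(u)}]$. Apply Lemma 5 with $g=G(u)$, $\Lambda=2b$ and $F(x,z)=e^{-sx}\exp(-se^z)$. The mixed derivative is at most $se^{-sx}$ in absolute value. Harris's inequality gives $E[Je^{-sX}]\le EJ\cdot Ee^{-sX}$. Thus
$$E[e^{-sX}e^{-sL^{\rm near}(u)}]\le Ee^{-sX}\big[Ee^{-sL^{\rm near}(u)}+O(b^{-7})\big].$$
Finally, Harris's inequality and Lemma 4 give
$$\psi(s)\ge Ee^{-sX}\,Ee^{-s(L-X)}\ge(1-O(b^{-2}))\,Ee^{-sX}.$$
This proves (12).

Let $\mathcal E$ be an independent standard exponential variable. Then $Ee^{-sL^{\rm near}(u)}=P(G(u)\le\log(\mathcal E/s))$. By (9), this equals
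$$\Phi(-c)-\varphi(c)\frac{\gamma+\log s+EH_R}{b}+O\Big(\frac{1+\log^2s}{b^{3/2}}\Big).$$
We have $w_R\varphi(c)/b_R\sim p_R$. Lemmas 3(ii) and 6 give $\sum_Rp_R|EH_R|\to0$. Summing over $R$ and integrating in $s$, we obtain
$$\log E_0e^{-s(L-m_n)}\to\sigma\{s\log s+(\gamma-1)s\},\qquad s>0. \tag{13}$$
The limit is the log-Laplace transform of $\sigma(\zeta+\log\sigma)$. ∎

#### 4.5.3 Proof of Theorems 2 and 3(b)

Both statistics are convex in $y$, so their null distribution functions are log-concave. After centering, these functions converge to everywhere positive limits. Concave functions that converge pointwise on $\mathbb R$ are uniformly Lipschitz on compact sets. Hence
$$\text{the null distribution functions of $M$ and $L-m_n$ are uniformly Lipschitz on compact sets.} \tag{14}$$
The critical values converge as well: $\tau_n\to\log(\lambda/\lambda_\alpha)$ for $M$, and $\tau_n-m_n\to\sigma(\zeta_\alpha+\log\sigma)$ for $L$.

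Suppose first that $\mu\le\bar\mu$. Let $\oplus$ denote the maximum in the case of $M$ and the sum in the case of $L$. Let $\Psi^\circ$ be an independent null copy of $\Psi$, and define
$$Q(\tau)=P\big(\Psi^\circ\oplus\Psi^{\rm near}(\mu)\le\tau\big).$$
We claim that
$$Q(\tau_n-Cb^{-2})-Cb^{-2}\le P_{R,\mu}(\Psi\le\tau_n)\le Q(\tau_n+Cb^{-2})+Cb^{-2}. \tag{15}$$

By Lemma 4, we may replace $\Psi$ by $\Psi^{\rm far}(0)\oplus\Psi^{\rm near}(\mu)$, and $\Psi^\circ$ by an independent copy of $\Psi^{\rm far}(0)$. Approximate the indicator of the acceptance half-line from above and from below by smooth functions $f$, with transition width $b^{-2}$. Then use Lemma 5 with $g=G(\mu)$ and $\Lambda=2b$, as follows.

* For $M$, take $F(x,z)=f(x)f(z)$.
* For $L$, take $F(x,z)=f(x+e^z)f_1(z)$, where $f_1$ decreases smoothly from $1$ to $0$ on $[\log b,\log b+1]$. The cutoff changes either expectation by at most $P(L^{\rm far}(0)\le\tau_n+1-b)$. This is $O(b^{-2})$ by (13) and Lemma 4.

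In both cases the mixed derivative is $O(b^5)$, so Lemma 5 gives an error $O(b^{-2})$. This proves (15).

Let $\tau=\tau_n+O(b^{-2})$. By (14), $P(\Psi^\circ\le\tau)=1-\alpha_n+O(b^{-2})$. For the scan, (9) gives
$$Q(\tau)=(1-\alpha_n)\Big[\Phi(b-\mu)+\varphi(b-\mu)\frac{\tau_n-EH_R}{b}\Big]+O(b^{-3/2}).$$
Lemma 6 and Taylor's formula yield Theorem 2, for both interior and non-interior rectangles.

For $L$, condition on $L^\circ$ and apply (9) with $z=\log(\tau-L^\circ)$. On the event $L^\circ<\tau$, this variable has bounded second moment. Indeed, (14) controls small values of $\tau-L^\circ$ and (13) controls large values. By Theorem 3(a) and Lemma 2,
$$E[\log(\tau-L^\circ);L^\circ<\tau]\to E\big[\log\big(\sigma(\zeta_\alpha-\zeta)\big);\zeta<\zeta_\alpha\big]=(1-\alpha)\kappa .$$
For interior $R$, it follows that
$$Q(\tau)=(1-\alpha_n)\big[\Phi(b-\mu)+\varphi(b-\mu)\kappa/b\big]+o(1/b),$$
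which gives Theorem 3(b).

At $\mu=\bar\mu$, both formulas give an acceptance probability $o(1/b)$. Monotonicity extends them to $\mu>\bar\mu$. ∎

#### 4.5.4 Proof of Theorem 4

(a) Let $\epsilon=2(\min_hb_h)^{-1/2}$. Add $\lceil\epsilon n\rceil$ layers of independent standard normal variables on each side of the grid. In the adaptive setting, also enlarge the range of lengths to the integers in $[(1-\epsilon)\underline h,(1+\epsilon)\overline h]$. Extend $b$ by its value at the nearest point of $\mathcal H$.

The new problem is of the same type, its boundary is regular, and every original rectangle is interior in it. The block counts in the proof of Lemma 3(ii) show that $\Sigma^*$ changes by a factor $1+o(1)$. Use $L$ for the new problem, with its exact null quantile as the critical value. Theorem 3(b) and monotonicity give the result.

(b) We may enlarge the rejection region so that $T$ has size exactly $\alpha$. Form $L$ with the given $c$, and let $\tau_n$ be its null $(1-\alpha)$-quantile. By (2) and the Neyman–Pearson lemma,
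$$\sum_Rw_RP_{R,u_R}(T=0)=E_0[L;T=0]\ge E_0[L;L\le\tau_n].$$
By (13), the negative part of $L-m_n$ is uniformly integrable. The right side therefore equals
$$(1-\alpha)\big(m_n+\sigma E[\zeta+\log\sigma\mid\zeta\le\zeta_\alpha]\big)+o(1)=(1-\alpha)(m_n+\sigma\kappa)+o(1).$$
On the other hand, Taylor's formula gives
$$\sum_Rw_R\Phi(-c+\kappa/b_R)=m_n+\sigma\kappa+o(1).$$
Subtracting,
$$\sum_R\frac{w_R}{b_R}\cdot b_R\Big[P_{R,u_R}(T=0)-(1-\alpha)\Phi(-c+\kappa/b_R)\Big]\ge-o(1).$$
The weights $w_R/b_R$ have total of order one. So for some $R$ the bracket is at least $-o(1/b_R)$, which proves (b).

If $\kappa\le0$, part (a) shows that $b$ is attainable. If $\kappa>0$, part (b) with $c=0$ shows that it is not. ∎

#### 4.5.5 Proofs of the corollaries

*Corollary 1.* By Lemma 1, $\log\nu_h=v_h^2/2+O(\log v_h)$. Hence $b^{\rm o}_h\sim v_h$, and $\Sigma^*(b^{\rm o})\to\lambda^*_\alpha$ in the oracle setting. Apply Theorem 4 with $\kappa=0$. If $v_h^2\ll h_j\ll n$ for all $j$, Lemma 1 gives $\nu_h\sim e^{v_h^2/2}v_h^{2d}e^{-d(1+\gamma)}$. Mills' ratio then gives the expansion.

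*Corollary 2.* On $[1,n/2]^d$, the functions $\log(n-h_j+1)$ and $\log v_h^2$ are Lipschitz in $\log h$. Also, $\bar\Phi^{-1}(e^{-x})^2$ is Lipschitz for large $x$. With Lemma 1, this shows that $b$ is regular, and $b_h^2=v_h^2+O(\log\log n)$. By definition,
$$\Sigma^*(b)=\frac{\lambda^*_\alpha}{K(\log n)^{2d}}\sum_h\prod_j\exp\big\{\mathsf s(2v_h^2/h_j)-2\mathsf s(b_h^2/h_j)\big\}.$$
If $v_h^2\ge\sqrt{\log n}$, the $j$th factor is of order $\min(1,v_h^2/h_j)$. Otherwise it is of order $b_h^4/(v_h^2h_j)$. In both cases it is at most $C(\log n)/h_j$. So the shapes with $v_h^2<\sqrt{\log n}$ or $\min_jh_j<\log^2n$ contribute $o(\log^{2d}n)$ to the sum.

For the other shapes, Lemma 1 shows that the $j$th factor is uniformly equivalent to $v_h^2/(4e^{1+\gamma}h_j)$. The sum is therefore equivalent to
$$(4e^{1+\gamma})^{-d}\int_{[0,\log n]^d}\Big(2\sum_jx_j\Big)^ddx=K_d(\log n)^{2d}.$$
Thus $\Sigma^*(b)\to\lambda^*_\alpha K_d/K$, and Theorem 4 applies.

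*Corollary 3.* Here $\tau_n\to0$, so Theorem 2 gives the power of the scan. The functions $\mathsf m$ and $\mathsf j$ are bounded and uniformly continuous in $\log\theta$, so $b^*$ is regular. For bounded $z$ we have $\bar\Phi(b-z/b)\sim e^z\bar\Phi(b)$. Hence
$$\Sigma^*(b^*)\sim(\lambda^*_\alpha/\lambda_\alpha)\,\Sigma(b)\to\lambda^*_\alpha .$$
Lowering $b^*$ by $\epsilon/b$ multiplies this limit by $e^\epsilon$. Theorem 4 gives both conclusions. ∎

#### 4.5.6 Proof of Theorem 5

Put $\ell=\log n$ and $\delta=\ell^{-5}$, and let $\eta$ be a small constant.

*Cells.* In each axis, split the lengths into dyadic blocks $[H,2H)$. In the oracle setting there is only the length $H=h_j^\star$. Cut the pairs (location, length) into boxes of side $\lceil\eta H\rceil$. Cut these again into boxes of side at most $\lceil\delta H\rceil$, using the same cuts of the lengths at all locations. Taking products over the axes and intersecting with $\mathcal R$ gives *coarse* and *fine* cells.

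Each nonempty cell is represented by its lowest corner, and its cardinality is computable in constant time. Coarse and fine cells have $D$-diameter $O(\eta)$ and $O(\delta)$, respectively. There are $\sum_HO(n/H)=O(n)$ coarse boxes per axis, and hence $O(n^d)$ coarse cells. Each contains $O(\ell^{10d})$ fine cells.

Replace $a$ and $b$ by their values at the representative of each fine cell. This changes $a$ by a factor $1+o(1)$ and $b^2$ by $o(1)$. All the preceding results apply to the modified statistics, which we again call $M$ and $L$.

*Algorithm.*

1. Form the table of cumulative sums of $y$. Any $Z_R$ then costs $O(1)$ operations.
2. Select a coarse cell if its representative has $v_h^2\le\ell$ or $Z_R>b_R/2$.
3. If more than $n^d/\ell^{11d}$ cells are selected, return $+\infty$.
4. Otherwise compute the statistic over the selected cells, replacing each $Z_R$ by its value at the representative of its fine cell.

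The cost is $O(n^d)$, and the output $\tilde\Psi$ is nondecreasing in $y$.

*Accuracy.* Work under $P_{R,\mu}$ with $0\le\mu\le\bar\mu$, which includes the null. By Lemma 3(iii), $\mu\le C\sqrt\ell$. By (3) and a union bound, with probability at least $1-1/n$,
$$|Z_{R'}-Z_{R''}|\le C\sqrt{\ell\,D(R',R'')}\qquad\text{for all }R',R''\in\mathcal R. \tag{16}$$
On this event, passing to fine representatives changes $M$ and $\log L$ by $O(\ell^{-3/2})$. Since $m_n=O(\sqrt\ell)$, this moves the critical value of either statistic by $O(1/\ell)$.

Only $O(\ell^d\sqrt n)$ coarse cells have a representative with $v_h^2\le\ell$. In all other cells, Lemma 3(iii) gives $b'^2\ge c_0\ell$. If $\eta$ is small enough, (16) shows that every omitted rectangle has $Z_{R'}\le3b'/4$. Omitted rectangles are therefore irrelevant to $M$ at bounded critical values.

For $L$, the omitted rectangles that are not far from $R$ have total weight at most $b^C$, so they contribute at most $n^{-c_0}$. For far rectangles, (5) gives
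$$E\big[a_{R'}e^{b'(Z_{R'}-b')};\,Z_{R'}\le3b'/4\big]\le2w_{R'}\bar\Phi(b'/4).$$
These bounds sum to at most $n^{-c_0}$ over rectangles with $b'^2\ge c_0\ell$. By Markov's inequality, the omitted part of $L$ is at most $n^{-c_0}$ with probability at least $1-n^{-c_0}$, after decreasing $c_0$.

It remains to check Step 3. Among the coarse representatives with $v_h^2>\ell$, those for which $Z_{R'}$ has mean above $b'/4$ satisfy $\rho(R,R')\ge c_0$. There are $O(1)$ of them. Each of the others is selected with probability at most $\bar\Phi(b'/4)\le n^{-c_0}$. So Step 3 returns $+\infty$ with probability at most $n^{-c_0}$.

We have shown that, when $\tau$ is bounded for $M$, or $\tau-m_n$ is bounded for $L$,
$$P_{R,\mu}(\Psi\le\tau-C/\ell)-n^{-c_0}\le P_{R,\mu}(\tilde\Psi\le\tau)\le P_{R,\mu}(\Psi\le\tau+C/\ell)+n^{-c_0}.$$
By (14), the sizes of the two tests differ by $O(1/\ell)$, which is $o(1/b_R)$ for every $R$. The null limits and the power expansions therefore carry over, with $\mu>\bar\mu$ again handled by monotonicity.

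For Theorem 4(a), run the algorithm on the enlarged grid and use the smallest critical value of level $\alpha$. The size is then $\alpha-O(1/\ell)$, which does not affect the expansion. ∎
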